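\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\let\leq\leqslant
\let\geq\geqslant

\title{Short proofs of robustness and hyperstability\\ for the Erd\H{o}s--Gallai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Erd\H{o}s and Gallai, average degree $d$ forces a cycle of length at least $d$. Christoph, M\"uyesser and Wigderson showed that a cycle of length at least $(1-c)d$ typically survives when each edge is kept with probability $K/d$, for a suitable $K=K(c)$. Their proof rests on Pokrovskiy's structure theorem and Szemer\'edi's regularity lemma. We give a short proof that uses neither: it consists of one depth-first search, P\'osa rotations and a union bound. It shows that $K=O(c^{-1}\log(1/c))$ suffices. By a separate short argument, we also prove their hyperstability theorem, with an error term of the optimal order.
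\end{abstract}

\section{Introduction}

In 1959, Erd\H{o}s and Gallai \cite{EG} proved that an $n$-vertex graph with no cycle longer than $\ell\geq2$ has at most $\ell(n-1)/2$ edges. Thus a graph of average degree $d\geq 2$ has a cycle longer than $d$. Long cycles also appear in very sparse random graphs: by work of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} and of Fernandez de la Vega \cite{FdlV}, the random graph $G(n,K/n)$ typically has a cycle through all but a small fraction of its vertices when $K$ is a large constant.

The two results can be combined by studying the random subgraph $G_p$ of an arbitrary graph $G$, in which each edge is kept independently with probability $p$. Krivelevich, Lee and Sudakov \cite{KLS} found a cycle of length $(1-o(1))d$ in $G_p$ when $pd\to\infty$ and $G$ has \emph{minimum} degree $d$, and Riordan \cite{Riordan} gave a short proof of this. Glebov, Naves and Sudakov \cite{GNS} asked what happens under an assumption on the \emph{average} degree, and Christoph, M\"uyesser and Wigderson \cite[Theorem 1.1]{CMW} recently proved the corresponding statement. Our main purpose is to give a short proof of their theorem, which we obtain with explicit constants.

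\begin{theorem}\label{thm:main}
Let $0<c\leq 1/2$ and $K=10^4c^{-1}\log(1/c)$. If $G$ is an $n$-vertex graph of average degree $d\geq K$, and $K/d\leq p\leq1$, then $G_p$ has a cycle longer than $(1-c)d$ with probability at least $1-2e^{-c^2n/200}$.
\end{theorem}

The failure probability tends to $0$ as $n\to\infty$, whether or not $d$ grows, and the statement for $c>1/2$ follows from the case $c=1/2$. If $pd\to\infty$, then the choice $c=(pd)^{-1/3}$ gives a cycle of length at least $(1-o(1))d$ with probability $1-o(1)$, since $n>pd$. So Theorem~\ref{thm:main} contains all of \cite[Theorem 1.1]{CMW}.

The only earlier proof we know is the original one. It splits the graph into four parts of different types by means of a structure theorem derived from Pokrovskiy's work \cite{Pok}, and treats two of these parts with the regularity lemma. Hou and Yin \cite{HY} have since found cycles of length $\Omega_\varepsilon(d)$ already for $p=(1+\varepsilon)/d$, but their result does not give the length $(1-c)d$. The proof below quotes nothing beyond the Chernoff bound. It does not even use the Erd\H{o}s--Gallai theorem.

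The second theorem of \cite{CMW}, called hyperstability, describes all graphs without long cycles up to $o(dn)$ edges. It too has a short proof, which gives a much smaller error.

\begin{theorem}\label{thm:hyper}
Let $d\geq3$, and let $G$ be an $n$-vertex graph whose cycles are all shorter than $d$. Then $G$ has a set of at most $4\lceil\sqrt d\,\rceil n$ edges after whose removal each component has a vertex-cover of size less than $d$.
\end{theorem}

This implies \cite[Theorem 1.2]{CMW}, where the bound is $cdn$ for fixed $c>0$ and large $d$. We show in Section~\ref{sec:concluding} that the order $\sqrt d\,n$ cannot be improved.

Let us outline the proof of Theorem~\ref{thm:main}, which has two steps. First, we run depth-first search on $G_p$. Unless we find a long cycle, we test only a small fraction of the edges of $G$, and every untested edge joins a vertex to one of its $d$ nearest ancestors in the search forest. Cutting the forest into parts of order about $d/c$ then divides the untested edges into graphs on $O(d/c)$ vertices with little total overlap. Many of these graphs have average degree close to $d$ or larger. This simple cutting takes the place of the structure theorem.

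Second, we handle graphs on $O(d/c)$ vertices. If $G_p$ has no long cycle, then rotations produce a \emph{certificate}: $O(d)$ edges of $G_p$ and two vertex sets, which together specify $\Omega(cd^2)$ edges of $G$ that are missing from $G_p$. The $O(d)$ edges cost a factor of $(K/c)^{O(d)}$ in a union bound, whereas the missing edges gain a factor of $e^{-\Omega(cKd)}$. This takes the place of the regularity lemma.

Several ingredients come from earlier work. The use of depth-first search in random graphs follows Krivelevich and Sudakov \cite{KS}, and closing a cycle with a long untested edge follows \cite{Riordan,KSam}. As in \cite{CMW}, we begin with this search and finish by using the independence of many edge-disjoint dense subgraphs. Cutting a tree at a deepest vertex with many descendants is standard; Ma and Zhao \cite[Lemma 2.1]{MZ} apply it to depth-first search trees of graphs without long cycles. Rotations, and the small neighborhood of the set of their endpoints, are due to P\'osa \cite{Posa}. Counting the edges at these endpoints is a known route to the Erd\H{o}s--Gallai theorem; see Adak and Chandran \cite{AC}. The union bound over sparse subgraphs is in the style of Lee and Sudakov \cite{LS}, and setting aside a largest non-expanding set is a common device. What we add is the observation that the endpoint count is witnessed by $O(d)$ edges, and that this and the cutting are all that is needed. The proof of Theorem~\ref{thm:hyper} uses a minimal set with few neighbors, in the spirit of arguments for finding highly connected subgraphs \cite{Mader,PTT}.

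\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:tools} contains the deterministic lemmas, and Section~\ref{sec:dense} treats dense graphs. Both theorems are proved in Section~\ref{sec:final}, and Section~\ref{sec:concluding} discusses how sharp they are.

A pair of vertices \emph{meets} a set if at least one of the two lies in it. We write $N_H(X)$ for the set of vertices outside $X$ that have a neighbor in $X$ in the graph $H$. Logarithms are natural.

\section{Tools for the proof of Theorem~\ref{thm:main}}\label{sec:tools}

\subsection{Cutting a forest}

The first lemma will reduce the problem to graphs on $O(d)$ vertices.

\begin{lemma}\label{lem:cut}
Let $d\geq 1$ and let $m$ be a positive integer. Let $F$ be an $n$-vertex graph and $T$ a rooted forest on $V(F)$. Suppose that every edge of $F$ joins a vertex to an ancestor at distance at most $d$ in $T$. Then $F$ is the union of edge-disjoint subgraphs $F_1,\dots,F_r$, each with at most $2m+d$ vertices, such that $\sum_i|V(F_i)|\leq(1+d/m)n$.
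\end{lemma}

\begin{proof}
We use induction on $n$. If $n\leq2m$, take $F_1=F$. Otherwise, add a dummy vertex as the parent of all roots of $T$, and let $z$ be a deepest vertex with at least $m$ proper descendants. The subtree at each child of $z$ has at most $m$ vertices. Collecting these subtrees one at a time, we obtain a union $U$ of some of them with $m\leq|U|\leq2m$.

Let $A$ consist of the vertices of $F$ that are $z$ or an ancestor of $z$, and are at distance at most $d-1$ from $z$. Then $|A|\leq d$. As $U$ is closed under taking descendants, an edge of $F$ that meets $U$ has its lower end in $U$, and therefore its upper end in $U\cup A$. Let $F_1$ be the graph on $U\cup A$ formed by these edges. It has at most $|U|+d\leq(1+d/m)|U|$ vertices. Deleting $U$ does not change the ancestors of any other vertex, so we finish by applying the induction hypothesis to $F-U$ and $T-U$.
\end{proof}

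\subsection{Rotations}

\begin{definition}
An \emph{anchored graph} is a graph $S$ with a distinguished vertex, its \emph{anchor}, at which some Hamilton path of $S$ starts. Let $L(S)\neq\varnothing$ be the set of last vertices of the Hamilton paths that start at the anchor. A pair $e$ of vertices of $S$ is \emph{idle for $S$} if it meets $L(S)$ and $L(S+e)=L(S)$.
\end{definition}

Here $S+e$ has the same anchor as $S$, and $e$ may already be an edge of $S$. The point of the definition is that the idle pairs depend on $S$ alone, and that there are few of them.

\begin{lemma}\label{lem:idle}
Let $S$ be an anchored graph and $L=L(S)$. At most $|L||V(S)|/2$ pairs are idle for $S$. Moreover, if $v\in L$ and $vw$ is idle, then $w$ has a neighbor in $L$ in the graph $S$.
\end{lemma}

\begin{proof}
Fix $v\in L$ and a Hamilton path $P$ of $S$ from the anchor to $v$. Let $vw$ be idle, and let $w^+$ be the successor of $w$ on $P$. Follow $P$ up to $w$, jump to $v$, and follow $P$ backwards to $w^+$. This is a Hamilton path of $S+vw$, so $w^+\in L(S+vw)=L$, which proves the second assertion.

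Since $w\mapsto w^+$ is injective, $v$ lies in at most $|L|$ idle pairs. Trivially, $v$ lies in at most $|V(S)|-|L|$ idle pairs whose other vertex is outside $L$. Adding these two counts and summing over $v\in L$ counts every idle pair exactly twice, and gives at most $|L||V(S)|$.
\end{proof}

The next lemma finds a small $S$ that accounts for every edge at $L(S)$.

\begin{lemma}\label{lem:witness}
Let $\ell\geq2$, and let $H$ be a graph with at least one vertex and no cycle longer than $\ell$. Then $H$ has an anchored subgraph $S$ with at most $\ell$ vertices and at most $2\ell$ edges such that, for $L=L(S)$, every edge of $H$ meeting $L$ is idle for $S$, and $|N_H(L)|\leq3|L|$.
\end{lemma}

\begin{proof}
Call an anchored induced subgraph $R$ of $H$ \emph{closed} if no vertex of $L(R)$ has a neighbor outside $R$. The subgraph induced by a longest path of $H$, anchored at one of its ends, is closed. Choose a closed $R$ with as few vertices as possible, and let $P$ be a Hamilton path of $R$ starting at its anchor $x$.

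We claim that $|V(R)|\leq\ell$. We may assume that $|V(R)|\geq3$. Anchor $R-x$ at the second vertex of $P$, so that $L(R-x)\subseteq L(R)$. As $R-x$ is not closed, $x$ has a neighbor in $L(R)$. Hence $R$ has a Hamilton cycle, and the claim follows.

Start with $S=P$, anchored at $x$. As long as some edge of $R$ enlarges $L(S)$ when added to $S$, add it. Let $L=L(S)$ at the end. We added fewer than $|L|$ edges, so $S$ has at most $2\ell$ edges, and at most $3|L|$ of them meet $L$. Since $L\subseteq L(R)$ and $R$ is closed, every edge of $H$ meeting $L$ is an edge of $R$. It is idle because the process has stopped. Finally, Lemma~\ref{lem:idle} now gives $N_H(L)\subseteq N_S(L)$, and $|N_S(L)|\leq3|L|$.
\end{proof}

\section{Dense graphs}\label{sec:dense}

In this section we prove the theorem for graphs whose order is comparable to their average degree. Let $c$ and $K$ be as in Theorem~\ref{thm:main}, let $d\geq K$, and set
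\begin{equation}\label{eq:parameters}
p=K/d,\qquad \ell=(1-c)d,\qquad M=11/c.
\end{equation}
We call a cycle \emph{long} if it is longer than $\ell$.

\begin{lemma}\label{lem:dense}
If $G$ has at most $Md$ vertices and average degree at least $(1-c/2)d$, then the probability that $G_p$ has no long cycle is at most $e^{-d}$.
\end{lemma}

We will use a standard estimate. If $|\Omega|\leq N$ and $0<t\leq qN$, then with $\theta=t/(qN)\leq1$ we have
\begin{equation}\label{eq:sum}
\sum_{A\subseteq\Omega,\ |A|\leq t}q^{|A|}\leq\theta^{-t}(1+\theta q)^{N}\leq\left(\frac{eqN}{t}\right)^t.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Replace $G$ by a minimal subgraph of average degree at least $(1-c/2)d$. Then every set $Z\subseteq V(G)$ is met by at least $(1-c/2)d|Z|/2$ edges, since otherwise we could delete $Z$.

A \emph{certificate} is a triple $(X,Y,S)$ in which $X,Y\subseteq V(G)$ have size at most $\ell/2$, the graph $S$ is an anchored subgraph of $G-X$ with at most $\ell$ vertices and at most $2\ell$ edges, and the set $Z=X\cup L(S)$ has size greater than $\ell/8$. An edge of $G$ meeting $Z$ is \emph{allowed} if it joins a vertex of $X$ to a vertex of $Y$ or is idle for $S$, and \emph{forbidden} otherwise. The certificate is \emph{valid} if $G_p$ contains $S$ and no forbidden edge.

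We first show that if $H=G_p$ has no long cycle, then some certificate is valid. Let $X$ be a largest set, possibly empty, with $|X|\leq\ell/8$ and $|N_H(X)|\leq3|X|$. Put $Y=X\cup N_H(X)$, so that $|Y|\leq\ell/2$. As $G$ has more than $\ell$ vertices, we may apply Lemma~\ref{lem:witness} to $H-X$ to obtain $S$. The set $Z=X\cup L(S)$ is larger than $X$ and satisfies
\[
|N_H(Z)|\leq|N_H(X)|+|N_{H-X}(L(S))|\leq3|Z|,
\]
so $|Z|>\ell/8$ by the choice of $X$. An edge of $H$ that meets $X$ joins $X$ to $Y$, and any other edge of $H$ that meets $Z$ is idle for $S$. Thus $(X,Y,S)$ is a valid certificate.

Now fix any certificate. By Lemma~\ref{lem:idle}, at most $|X||Y|+|L(S)|\ell/2\leq\ell|Z|/2$ edges are allowed. Since $|Z|>\ell/8\geq d/16$, the number of forbidden edges is at least
\[
\frac{(1-c/2)d|Z|}{2}-\frac{\ell|Z|}{2}=\frac{cd|Z|}{4}\geq\frac{cd^2}{64}.
\]
No edge of $S$ is forbidden, so the certificate is valid with probability at most $p^{e(S)}e^{-cKd/64}$.

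A certificate is determined by $X$, $Y$, the anchor of $S$ and the edge set of $S$, as $S$ is connected. By \eqref{eq:sum} with $q=1$ and $t=d$, each of the first three can be chosen in at most $(eM)^d$ ways. By \eqref{eq:sum} with $q=p$, $t=2d$ and $N=M^2d^2/2$, the sum of $p^{e(S)}$ over the possible edge sets is at most $(eM^2K/4)^{2d}$. Hence the probability that some certificate is valid is at most
\[
(eM)^{3d}\,(eM^2K/4)^{2d}\,e^{-cKd/64}\leq\left(10M^7K^2e^{-cK/64}\right)^d\leq e^{-d}.
\]
For the last step, $c\leq1/2$ gives $10\leq c^{-4}$, $M\leq c^{-5}$ and $K\leq c^{-16}$, while $e^{-cK/64}\leq c^{156}$.
\end{proof}

\section{Proof of main results}\label{sec:final}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By monotonicity we may assume that $p=K/d$, and we keep the notation of \eqref{eq:parameters}. We explore $G_p$ by depth-first search, \emph{testing} an edge of $G$ for membership in $G_p$ only when we need it. We maintain a stack of vertices, and repeat the following until every vertex has been pushed and popped.
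\begin{itemize}
\item If the stack is empty, push an unvisited vertex and declare it a root.
\item If the top vertex $v$ has an untested edge $vw$ of $G$ to an unvisited vertex $w$, test it. If it is present, push $w$ and declare it a child of $v$.
\item If the top vertex has no such edge, pop it.
\end{itemize}
This produces a rooted spanning forest $T\subseteq G_p$. Every untested edge joins a vertex to one of its ancestors. Indeed, when the first of its ends is popped, the other has been visited but not popped, and so lies lower on the stack. Next, test every untested edge whose ends are at distance more than $d$ in $T$. If one of these is present, it closes a long cycle with $T$.

Thus, if $G_p$ has no long cycle, only the edges of $T$ pass their tests, and there are fewer than $n$ of them. Each test succeeds with probability $p$, independently of the earlier ones. By the Chernoff bound, a binomial random variable of mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$. So the probability that we make at least $2n/p$ tests and $G_p$ has no long cycle is at most
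\[
\mathbb P\big(\mathrm{Bin}(\lceil2n/p\rceil,p)<n\big)\leq e^{-n/4}.
\]

Now condition on any outcome of the exploration with fewer than $2n/p$ tests, and let $F$ be the spanning subgraph of $G$ formed by the untested edges. These edges are still present independently with probability $p$, and $e(F)\geq(1-4/K)dn/2$. Apply Lemma~\ref{lem:cut} to $F$ and $T$ with $m=\lceil4d/c\rceil$. We obtain edge-disjoint graphs $F_1,\dots,F_r$, each with at most $2m+d\leq Md$ vertices, whose orders sum to at most $(1+c/4)n$. As $K\geq32/c$,
\[
\sum_{i=1}^r\left(e(F_i)-\Big(1-\frac c2\Big)\frac{d|V(F_i)|}{2}\right)\geq\frac{dn}{2}\left(1-\frac4K-\Big(1-\frac c2\Big)\Big(1+\frac c4\Big)\right)\geq\frac{cdn}{16}.
\]
Each vertex is the lower end of at most $d$ edges of $F$, so each summand is at most $e(F_i)\leq Md^2$. Therefore at least $cn/(16Md)=c^2n/(176d)$ summands are positive, and Lemma~\ref{lem:dense} applies to each of the corresponding graphs $F_i$. They are edge-disjoint, so the conditional probability that none of them retains a long cycle is at most $e^{-c^2n/176}$.

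In total, $G_p$ fails to have a long cycle with probability at most $e^{-n/4}+e^{-c^2n/176}\leq2e^{-c^2n/200}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyper}}

Here we use the Erd\H{o}s--Gallai theorem, and Menger's theorem in the following form: for two vertex sets in a graph, either there are $k$ disjoint paths between them, or fewer than $k$ vertices meet all such paths.

\begin{proof}
Set $k=\lceil\sqrt d\,\rceil\geq2$. We use induction on $n$, the case $n=0$ being trivial. Let $U$ be a minimal non-empty vertex set with $|N_G(U)|\leq2k$, which exists because $V(G)$ has this property. Let $G'=G[U\cup N_G(U)]$, and let $C$ be a longest cycle of $G'$, taken to be empty if $G'$ is a forest. We claim that $G[U\setminus V(C)]$ has no cycle longer than $3k$. Suppose that $D$ is such a cycle, so that $|C|\geq|D|>3k$.

Assume first that $G'$ has $k$ disjoint paths from $C$ to $D$, which we may take to meet $C\cup D$ only at their ends. They cut $C$ into $k$ arcs, one of which has length at most $|C|/k<k$. Replace this arc by the two paths at its ends and the longer arc of $D$ between them. As $|D|/2>k$, we get a cycle of $G'$ longer than $C$, a contradiction.

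So, by Menger's theorem, there is a partition $V(G')=A\sqcup Z\sqcup B$ with $|Z|<k$ and no edges between $A$ and $B$, such that $V(C)\subseteq A\cup Z$ and $V(D)\subseteq B\cup Z$. Both $A$ and $B$ have more than $2k$ vertices, so both intersect $U$. One of them, say $A$, contains at most $k$ vertices of $N_G(U)$. Then $A\cap U$ is a non-empty proper subset of $U$, and $N_G(A\cap U)\subseteq Z\cup(A\cap N_G(U))$ has fewer than $2k$ vertices. This contradicts the minimality of $U$, and proves the claim.

By the claim and the Erd\H{o}s--Gallai theorem, $G[U\setminus V(C)]$ has at most $3k|U|/2$ edges. Delete these, and the at most $2k|U|$ edges between $U$ and $N_G(U)$. We have deleted at most $4k|U|$ edges. Now $U$ is a union of components, whose edges are covered by the fewer than $d$ vertices of $V(C)\cap U$. We finish by applying the induction hypothesis to $G-U$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

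The bound in Theorem~\ref{thm:hyper} is tight up to a constant factor. Given a large $d$, let $k$ be the largest integer with $k^2+k<d$. Take $t$ disjoint copies of $K_k$, and join all their vertices to $k$ further vertices, called hubs. A cycle visits at most $k$ of the cliques, so it is shorter than $d$. Suppose that after some edges are deleted, every component has a vertex-cover of size at most $d$. The components containing hubs are then covered by a set of at most $kd$ vertices, and at least $t-kd$ cliques avoid this set. Each vertex of such a clique has lost either all its edges to the hubs or all its edges inside the clique. So at least $(t-kd)k(k-1)/2$ edges were deleted, which is $\Omega(\sqrt d\,n)$ when $t\geq 2kd$.

We do not know the best value of $K$ in Theorem~\ref{thm:main}. Isolated vertices in random subgraphs of $K_{d+1}$ show that it must be at least of order $\log(1/c)$, and it would be interesting to decide whether this order suffices. Our union bound does not reach that far, since it only uses $\Omega(cd^2)$ missing edges.

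\begin{thebibliography}{99}
\small

\bibitem{AC} R. Adak and L. S. Chandran, Vertex-based localization of Erd\H{o}s--Gallai theorems for paths and cycles, arXiv:2504.01501 (2025).

\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, The longest path in a random graph, \emph{Combinatorica} 1 (1981), 1--12.

\bibitem{CMW} M. Christoph, A. M\"uyesser and Y. Wigderson, Robustness and hyperstability for the Erd\H{o}s--Gallai theorem, arXiv:2607.02483 (2026).

\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{FdlV} W. Fernandez de la Vega, Long paths in random graphs, \emph{Studia Sci. Math. Hungar.} 14 (1979), 335--340.

\bibitem{GNS} R. Glebov, H. Naves and B. Sudakov, The threshold probability for long cycles, \emph{Combin. Probab. Comput.} 26 (2017), 208--247.

\bibitem{HY} X. Hou and Z. Yin, Long cycles in random subgraphs under an average degree condition, arXiv:2612.14648 (2026).

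\bibitem{KLS} M. Krivelevich, C. Lee and B. Sudakov, Long paths and cycles in random subgraphs of graphs with large minimum degree, \emph{Random Structures Algorithms} 46 (2015), 320--345.

\bibitem{KSam} M. Krivelevich and W. Samotij, Long paths and cycles in random subgraphs of $H$-free graphs, \emph{Electron. J. Combin.} 21(1) (2014), Paper 1.30.

\bibitem{KS} M. Krivelevich and B. Sudakov, The phase transition in random graphs: a simple proof, \emph{Random Structures Algorithms} 43 (2013), 131--138.

\bibitem{LS} C. Lee and B. Sudakov, Dirac's theorem for random graphs, \emph{Random Structures Algorithms} 41 (2012), 293--305.

\bibitem{MZ} J. Ma and Z. Zhao, Linear circumference in vertex-transitive graphs, arXiv:2610.02053 (2026).

\bibitem{Mader} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

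\bibitem{PTT} I. Penev, S. Thomass\'e and N. Trotignon, Isolating highly connected induced subgraphs, \emph{SIAM J. Discrete Math.} 30 (2016), 592--619.

\bibitem{Pok} A. Pokrovskiy, Hyperstability in the Erd\H{o}s--S\'os conjecture, arXiv:2409.15191 (2024).

\bibitem{Posa} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{Riordan} O. Riordan, Long cycles in random subgraphs of graphs with large minimum degree, \emph{Random Structures Algorithms} 45 (2014), arXiv:1308.3144.

\end{thebibliography}

\end{document}
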